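# Timed Supernodes and a (4+ε)-Approximation for Generalized Point-to-Point Connection

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Generalized Point-to-Point Connection problem (GP2P), each vertex of an edge-weighted graph has an integer charge, and we want a cheapest subgraph in which every component has nonnegative total charge. The problem contains both Steiner forest and $k$-MST. The best ratio known in polynomial time is $8+\varepsilon$, due to Zhao and Xiao.

We give a deterministic polynomial-time $(4+\varepsilon)$-approximation. The algorithm uses timed supernodes resembling those in Gupta and Kumar's greedy algorithms for Steiner forest. Timers allow a large component to dissolve the solution of a small one and reclaim its cost.

## 1 Introduction

An instance of GP2P is an undirected graph with nonnegative edge lengths and an integer *charge* $b(v)$ at each vertex, all written in binary. A forest is feasible if each of its components, including isolated vertices, has nonnegative charge. The goal is to minimize total length. With one negative vertex this is the quota version of $k$-MST. With charges $\pm2^i$ on the $i$-th terminal pair it is Steiner forest [HKKN11].

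Both special cases have ratios of $2+\varepsilon$ or better, but the general problem has been harder. Its ratio stayed logarithmic until Zhao and Xiao [ZX26] obtained $8+\varepsilon$. Nutov and Vaknin [NV25] obtain $4+\varepsilon$ in polynomial time when some optimum has only $O(\log n)$ components containing a negative vertex. We reach this ratio with no assumption on the optimum.

**Theorem 1.1.** *For every fixed $\varepsilon>0$, GP2P has a deterministic polynomial-time $(4+\varepsilon)$-approximation algorithm.*

The theorem does not close the gap to the one-root problem. It also uses additivity of the charges, whereas the framework of [ZX26] applies to a wider class of constraints.

### 1.1 Ideas and Techniques

A natural algorithm grows a moat around each deficient vertex, and stops when the moat has paid for a local solution. The difficulty is that a small component may take positive vertices that a large one needs later. Replacing them can mean paying for the same part of the optimum at every scale. We would like the large component to take over the small one's negative vertices instead, cancel its solution, and receive a refund.

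Refunds fit into prize-collecting moat growing, with one obstacle. A tree that uses any part of a small component's region must also accept its negative charge, and prize-collecting algorithms do not respect such implications.

Here we use timers, which have a parallel in the work of Gupta and Kumar [GK15]. They group terminals into *supernodes* and measure distances with the supernodes contracted, and we adopt both notions. In the timed version of their algorithm, a clock decides whether a supernode is active, regardless of whether it is satisfied. They then show that the clusters of one run nest inside those of another. We record the time at which each supernode retires, and keep it active for that long in every later prize-collecting run. By nesting, its cluster covers its whole region before it can stop. So whenever a supernode is pruned, its entire region is pruned with it and keeps its old solution.

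A second difficulty is that the charges must balance exactly. As for $k$-MST, we put a price on charge and search for a critical price. At that price the tree may jump by a large piece that itself contains negative vertices, and such a piece cannot be cut arbitrarily. We therefore require each region to hold a cheap *fractional* solution before it retires. This guarantees that the piece can be solved again at any other price without overspending, and we recurse into it.

The moats have total value at most about $\mathsf{opt}$. We pay twice this for the supernodes and timers together, and twice again for collecting charge.

#### 1.1.1 Outline of Paper

Section 2 describes the algorithm, and Section 3 analyzes it assuming a planning theorem. Section 4 introduces the timed runs with prices, Section 5 shows how to meet a demand exactly, and Section 6 proves the planning theorem.

### 1.2 Related Work

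Even, Kortsarz and Slany [EKS05] gave a ratio for GP2P logarithmic in the total demand. Hajiaghayi, Khandekar, Kortsarz and Nutov [HKKN11] obtained $O(\log n)$ for polynomially bounded charges, and Friggstad, Salavatipour and Sun [FSS25] removed that restriction. The closest work is [ZX26], which reduces GP2P to local instances with one deficient class of vertices and solves them with a quota-tree algorithm.

Moat growing and its degree argument are from [AKR95, GW95], and timed moats appear in [GKPR07, KLS05]. Merging the inactive supernodes met by a purchased path also appears in Appendix B of [GK15]. Pricing a quota and interpolating at a critical price come from the $k$-MST algorithms of [Gar96, CRW04, AK06]. Guessing a net of the optimum to shrink the interpolation error is due to Arora and Karakostas [AK06]. We find the critical price by Megiddo's parametric search [Meg79].

### 1.3 Preliminaries

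We treat each component of the graph separately, scale the lengths to integers, contract edges of length zero, and take the metric completion. This gives a metric $(V,d)$ on $n$ points with integer distances in $[1,\Delta]$. Fix a rational $0<\varepsilon\le 1/10$.

We write $f(U)=\sum_{v\in U}f(v)$, and $\delta(U)$ for the edges with exactly one end in $U$. Such an edge *crosses* $U$. A set $U$ is *good* if $b(U)\ge0$, and we assume $V$ is good. Two elementary facts will be useful.

**Fact 1.2.** *If $V$ is partitioned into good sets, each inside one component of $F$, then $F$ is feasible.*

**Fact 1.3.** *In a tree with $a\ge1$ marked vertices and $k$ unmarked leaves, the marked degrees sum to at most $2a-2+k$.*

## 2 The Clustering Algorithm

The algorithm keeps a forest $H_0$, initially empty, whose components are *moats*. Each set $M$ that has been a moat has a value $y_M$. An edge $e$ is *tight* if $\sum_{M:e\in\delta(M)}y_M=d(e)$.

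It also keeps disjoint *supernodes*. Each is the vertex set of a subtree of $H_0$, called its *skeleton*, and is either active or retired. At time $0$, every negative vertex is an active supernode. A moat contains at most one active supernode, and is *active* if it contains one. When a supernode $c$ retires, we record the time $t_c$ and its current moat $W_c$, called its *region*.

A *node* is a supernode or a *plain* vertex, meaning one outside all supernodes. Plain vertices are good. The *punctured distance* $\bar d$ is the shortest-path distance after contracting every supernode. It never increases.

Let $Y_c$ be the total growth of moats whose active supernode was $c$ or was later merged into $c$. Define
$$\tau_c=(1+\varepsilon)t_c,\qquad w_c=Y_c+\tau_c\qquad\text{for retired }c.$$
For an active supernode $r$, put $w_r=Y_r$. For plain vertices, $Y=w=0$.

An active supernode *swallows* a vertex, or another active supernode, by adding the $H_0$-path to it to its skeleton and merging with it. After that, as long as its skeleton meets the region of some retired $c$, it adds the $H_0$-path to $c$ and merges with $c$. The supernode $c$ and its region then cease to exist.

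> While an active moat exists, raise $y_M$ at unit rate for all active moats $M$.
>
> (i) When an edge leaving an active moat is tight, add it to $H_0$. If both moats were active, one supernode swallows the other. Then, while the new moat has a vertex at punctured distance more than $t/\varepsilon$ from its active supernode, where $t$ is the current time, swallow that vertex.
>
> (ii) When step (i) does not apply, retire any active supernode that passes the test below.

**Fact 2.1.** *The regions are laminar, and the nodes and regions inside a region do not change while it exists. For each retired $c$:*

- *$0<t_c\le Y_c$, and $Y(W_c)=\sum_{M\subseteq W_c}y_M$;*
- *every node of $W_c$ is within punctured distance $t_c/\varepsilon$ of $c$;*
- *any other supernode $c'\in W_c$ has $W_{c'}\subseteq W_c\setminus\{c\}$ and $t_{c'}\le t_c$.*

**The retirement test.** A set of nodes is *closed* if it has no active supernode and contains $W_c$ whenever it contains $c$. So a closed set is a disjoint union of regions and plain vertices.

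Let $r$ be active with moat $S$. A *plan* is a collection of disjoint trees on nodes of $S$, each spanning a good set, whose union $K$ contains $r$ and leaves $S\setminus K$ closed. Its length is measured in $\bar d$. Whenever $S$ changes, we compute a list of plans by the procedure of Section 6. The list does not depend on $Y_r$.

The supernode $r$ passes if both of the following hold.

**(a)** Some listed plan has length at most $\rho\,w(K)$, where $\rho=\frac{2+2\varepsilon}{1-2\varepsilon}$.

**(b)** There are $z\in[0,1]^S$ on the nodes of $S$, and $x\ge0$ on pairs of these nodes, with
$$
\begin{aligned}
&z_r=1,\qquad z_v\le z_c\quad(c\text{ retired},\ v\in W_c),\qquad \textstyle\sum_v b(v)z_v\ge0,\\
&x(\delta(U))\ge z_v\quad(U\subseteq S\text{ closed},\ v\in U),\qquad \textstyle\sum_e\bar d(e)x_e\le\sum_vY_vz_v .
\end{aligned}\tag{1}
$$

On retirement, $r$ stores the plan from (a). By (a) and induction, regions are good. Hence closed sets are good.

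Each condition is a lower threshold on $Y_r$. For (b), we minimize $\sum_e\bar d(e)x_e-\sum_{v\ne r}Y_vz_v$ by the ellipsoid method [GLS88]. Separation is a minimum cut computation with infinite arcs from each $c$ to $W_c$. There are $O(n)$ events, and each event time is an affine combination of earlier ones with coefficients of polynomial size. So all numbers have polynomial bit length.

**The output.** Buy all skeletons. For each maximal region $W_c$, buy its stored plan, and recurse on the maximal regions in $W_c\setminus K$. A plan edge is bought as a path that uses the skeletons for free.

The trees of the purchased plans and the unused plain vertices partition $V$ into good sets. So the output is feasible by Fact 1.2. Every surviving supernode lies in exactly one purchased plan.

## 3 The Analysis for Clustering

The analysis has two steps. We bound the skeletons by the moats, and then the moats by the optimum.

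### 3.1 The Cost of the Skeletons

**Lemma 3.1.** *The skeleton $T$ of a surviving supernode $c$ has $d(T)\le 2(Y_c-t_c)/(1-\varepsilon)$.*

*Proof.* The edges of $T$ are tight, so $d(T)$ is the integral over $t<t_c$ of the total $T$-degree of the active moats. Fix such a $t$ and contract the moats, which turns $T$ into a tree.

At least one active moat meets $T$, and the growth of every such moat counts towards $Y_c$. Indeed, it counts towards some $c'\in W_c$ whose region contains that moat. Then $T$ meets $W_{c'}$, so $c'=c$.

Now let $M$ be an inactive moat crossed by $T$. Among the paths that built $T$, take the first one that crosses $M$. It was added at time at least $t$. One of its ends is on an active skeleton, which lies outside $M$. The other end cannot be on another active skeleton inside $M$. Nor can it be on a retired skeleton inside $M$, since that region lies in $M$ and has not yet been met. So either the path crosses $M$ twice, or $M$ contains a distant vertex swallowed in step (i) at time at least $t$.

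Thus the number of inactive leaves is at most the number of distant vertices swallowed at time $t$ or later. Swallowing one at time $t'$ adds new edges of length more than $t'/\varepsilon$, so these times sum to at most $\varepsilon\,d(T)$. Integrating Fact 1.3 gives $d(T)\le 2Y_c-2t_c+\varepsilon\,d(T)$. ∎

### 3.2 Charging to the Optimum

Let $r$ be active with moat $S$, and let $F$ be a forest on $S$ with good components. The *trace* of $F$ is the smallest set $Z$ of nodes that contains $r$, is not crossed by $F$, and contains $c$ whenever it meets $W_c$. Note that $Z$ is good and $S\setminus Z$ is closed.

**Theorem 3.2 (Planning).** *The list of plans can be computed in polynomial time. If $d(F[Z])\le(1-\varepsilon)Y(Z)$ and $Y(Z)\le2n\Delta$, then some listed plan satisfies (a).*

We postpone the proof to Section 6, and first derive the main theorem.

**Lemma 3.3.** *The algorithm terminates, and $\sum_My_M\le\mathsf{opt}/(1-\varepsilon)$.*

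*Proof.* We show by induction over time that whenever a moat $S$ has $y_S>0$, every forest $F$ on $S$ with good components satisfies
$$\sum_{M\subseteq S}y_M\le d(F)/(1-\varepsilon).\tag{2}$$

First, if (2) holds for the moats inside a set $Q$, then it holds with $Q$ in place of $S$. To see this, apply (2) to the maximal moats that have positive value and are not crossed by $F$. Every moat of positive value outside these is crossed by an edge that lies inside none of them, and those edges pay for such moats.

Now let $S$ grow, and let $Z$ be the trace of $F$. Consider the first moment, if any, at which $d(F[Z])\le(1-\varepsilon)Y(Z)$. Either equality holds then, or $S$ has just been formed. An active moat other than $V$ exists only until time $\Delta$, so in both cases $Y(Z)\le2n\Delta$. Theorem 3.2 gives (a).

For (b), let $z$ and $x$ be the indicators of $Z$ and $F[Z]$. A closed set $U$ that meets $Z$ must be crossed by $F[Z]$, since otherwise $Z\setminus U$ would be a smaller trace. The other constraints are immediate.

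So $r$ passes the test at that moment, and throughout the growth of $S$ we have $Y(Z)\le d(F[Z])/(1-\varepsilon)$. The set $S\setminus Z$ is closed, so $Y(S\setminus Z)$ is the value of the moats inside it. By the first observation, this is at most $d(F[S\setminus Z])/(1-\varepsilon)$. Adding the two bounds proves (2).

The case $S=V$ shows termination, and $Q=V$ gives the stated bound. ∎

**Proof of Theorem 1.1.** By Lemma 3.1 and test (a), the output costs at most
$$\sum_c\Big(\frac{2(Y_c-t_c)}{1-\varepsilon}+\rho\big(Y_c+(1+\varepsilon)t_c\big)\Big)\le 2(1+\varepsilon)\rho\sum_cY_c ,$$
where $c$ ranges over the surviving supernodes. By Lemma 3.3, this is $(4+O(\varepsilon))\,\mathsf{opt}$. Rescaling $\varepsilon$ completes the proof. ∎

We have not optimized the running time, whose exponent is $2^{O(1/\varepsilon^3)}$. We do not know how to obtain $2+\varepsilon$ in polynomial time.

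## 4 A Timed Algorithm with Prices

Fix an active supernode $r$, its moat $S$, and a *scale* $s>0$. Put $\ell=5s$. From now on, lengths are measured in the current $\bar d$. A retired supernode is *small* if $t_c\le\varepsilon s$, and *big* otherwise. A small region has radius at most $s$ and contains only small supernodes, whose timers $\tau_c$ are less than $\ell$.

### 4.1 Runs

A *run* takes a set $X\subseteq S$ of nodes, a set $A\subseteq X$ of *seeds*, and a *price* $\lambda\ge0$. We require that:

- $X$ contains the region of each of its small supernodes;
- every other supernode in $X$ is a seed;
- if $A\neq\emptyset$, every node of $X$ is within $3s$ of $A$.

Node $v$ has *prize* $p(v)=\lambda b(v)+Y_v$. The term $Y_v$ is the refund.

The run keeps a partition of $X$ into *clusters*, initially singletons. A cluster is *timed* at time $t$ if it contains a small $c$ with $\tau_c>t$. Let $g_U$ be the total growth of cluster $U$, and $h_U$ the part of it that occurs while $U$ is not timed. The *slack* of $U$ is $p(U)-\sum_{U'\subseteq U}h_{U'}$. The rules are as follows.

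> A cluster grows at unit rate exactly when it is timed, contains a seed, or has positive slack. No edge $e$ may have $\sum_{U:e\in\delta(U)}g_U>\bar d(e)$. At any moment, two clusters may be merged along a tight edge, which is added to a forest $H$. If $A=\emptyset$, the run ends at time $\ell$. Otherwise it ends when one cluster remains.

So a tight edge must be used before a cluster that it crosses can grow further, but ties are otherwise free. Clusters without seeds exist only up to time $\ell$.

**Claim 4.1.** *All runs with the same $X,A,\lambda$ have the same $g$ and $h$.*

*Proof.* A growing cluster is a whole component of the graph of tight edges. A component with no growing cluster is a union of untimed, seedless clusters of nonpositive slack. Hence the growing clusters are exactly the components that are timed, contain a seed, or have positive slack. This is determined by the past, and the claim follows by induction over events. ∎

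**Lemma 4.2 (Nesting).** *If $c\in X$ is small, then after time $t_c$ the cluster of $c$ contains $W_c$.*

*Proof.* Compare the run with the history of the clustering algorithm inside $W_c$. We claim that each moat at time $t\le t_c$ maps into one component of the run's tight graph at time $t$.

Suppose this holds so far, and a vertex is in an active moat at time $t$. That moat meets a present supernode $c'\in W_c$ with $t_{c'}\ge t$. The cluster of $c'$ is timed, so it grows and is a whole tight component. Hence the vertex is in a growing cluster.

Now let $uv$ be the next edge added to $H_0$. If $u$ and $v$ were in different tight components of the run, the load on their edge would be at least $d(u,v)\ge\bar d(u,v)$. The edge would then be tight, a contradiction. This proves the claim.

Finally, the cluster of $c$ grows just after $t_c$, so it contains the whole tight component of $c$. ∎

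In particular, a cluster with $h_U>0$ contains the region of each of its small supernodes. The next lemma is the purpose of test (b).

**Lemma 4.3 (No Debts).** *At any price, every closed seedless $Q\subseteq X$ has $\sum_{U\subseteq Q}h_U\le p(Q)$.*

*Proof.* We induct on $|Q|$. Let $\mathcal N$ be the family of clusters $U\subseteq Q$ with $h_U>0$. Each is closed. Each satisfies the inequality, because it grew untimed only while its slack was positive. If every supernode of $Q$ lies in a member of $\mathcal N$, sum over the maximal members and use $p\ge0$ on plain vertices.

Otherwise choose a supernode $c\in Q$ in no member of $\mathcal N$, with $W_c$ maximal. Since the members of $\mathcal N$ are closed, $W_c$ is a maximal region of $Q$. Let $(x,z)$ be the solution of (1) with which $c$ retired. Choose $\theta\in(0,1]$ uniformly, and put $Z_\theta=\{v\in W_c:z_v\ge\theta\}$.

The set $Q\setminus Z_\theta$ is closed and smaller than $Q$. For $U\in\mathcal N$, the set $U\cap W_c$ is closed and omits $c$. So $U$ meets $Z_\theta$ with probability at most $x(\delta(U))$. By induction,
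$$\sum_{U\subseteq Q}h_U\le \mathbb E\,[p(Q\setminus Z_\theta)]+\sum_{U\in\mathcal N}h_U\,x(\delta(U))\le p(Q)-\sum_vp(v)z_v+\sum_e\bar d(e)x_e .$$
Punctured distances have not increased since $c$ retired, so (1) bounds the right side by $p(Q)$. ∎

### 4.2 States and Their Cost

We distinguish several kinds of clusters.

- A *base* cluster is a singleton or has $g_U>0$.
- An *idle* cluster exists for a positive length of time without growing.
- A *neutral* cluster has no seed, and when it is merged or the run ends, its timers have expired and its slack is zero.
- If $A=\emptyset$, a cluster is *final* if no proper superset of it has positive growth.
- A *removable* cluster is one that is neutral or final.

**Claim 4.4.**

1. *Removable clusters are closed, and idle clusters are neutral.*
2. *Every removable cluster is a disjoint union of removable base clusters. Removability of a base cluster does not depend on how ties were broken.*
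3. *Restricting a run to a removable cluster $U$ gives a seedless run on $U$, in which removable subsets of $U$ remain removable.*

*Proof.* The timers of a final cluster have expired, or else a superset would grow. Part 1 now follows from Lemmas 4.2 and 4.3.

For part 2, take the maximal base clusters inside $U$. If $U$ is final, so are they. If $U$ is neutral, their timers have expired by the same argument. Their slacks are nonnegative by Lemma 4.3 and sum to zero, so they are neutral. For a base cluster, the conditions depend only on $g$, $h$ and the time at which its growth ends.

For part 3, it suffices that $U$ would not grow further on its own. This is clear if $U$ is neutral. A final cluster with positive slack lasts until time $\ell$, since otherwise Lemma 4.3 would make its superset grow. ∎

Given a subtree $T$ of $H$, a cluster is a *leaf* if exactly one edge of $T$ crosses it.

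**Definition 4.5.** A *state* of a run is a nonempty subtree $T$ of $H$, with node set $K\supseteq A$, such that:

- $X\setminus K$ is a disjoint union of removable clusters;
- there is a set of at most three *anchor* nodes that meets every idle leaf.

**Lemma 4.6.** *If $A=\emptyset$, every state satisfies*
$$\bar d(T)\le2w(K)+2\lambda b(K)+\ell.\tag{3}$$
*If $A\ne\emptyset$, every state satisfies*
$$\bar d(T)\le2\big(w(K)-Y(K)\big)+2\Big(\sum_Uh_U-p(X\setminus K)\Big)+\ell.\tag{4}$$

*Proof.* Contract the clusters at a given time. This turns $T$ into a tree with at most three idle leaves, and with none after time $\ell$. Integrating Fact 1.3 gives
$$\bar d(T)\le2\sum_{U\cap K\ne\emptyset}g_U+\ell.$$

Suppose a cluster meeting $K$ is timed because of $c$. Then $c\in K$, since a removable cluster containing $c$ lasts until $\tau_c$. So the timed growth in this sum is at most $w(K)-Y(K)$.

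The untimed growth inside a neutral part of $X\setminus K$ equals the prize of that part, and does not appear in the sum. This proves (4).

If $A=\emptyset$, first discard the final parts of $X\setminus K$. What remains is a union $X'$ of maximal base clusters, so it is closed. It contains every cluster of positive growth that meets $K$. By Lemma 4.3, the untimed growth in the sum is at most $p(X')-p(X'\setminus K)=p(K)$. This proves (3). ∎

## 5 Meeting a Demand Exactly

In runs with seeds, call a state *far* if $b(K)\ge0$. In seedless runs we will have a *demand* $q\ne0$, and a state is *far* if $b(K)/q\ge1$.

The *size* of a tree is its length plus the $w$-value of its nodes, or $\infty$ if it contains a seed. A leaf $U$ of $T$ is *light* if the part of $T$ inside $U$ has size at most that of the part outside.

A *crossing* consists of two states $T\subset T'$ of one run and a removable leaf $U$ of $T'$, such that:

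- $T$ is the part of $T'$ outside $U$;
- $T'[U]$ is a state of the run restricted to $U$;
- exactly one of $T,T'$ is far, and if it is $T'$, then $U$ is light.

A state is *$u$-reduced* if it contains the node $u$ and every removable leaf contains $u$. It is *reduced* if it is $u$-reduced for some $u$.

**Lemma 5.1.** *Given a far state at price $\lambda$, and a run at price $\lambda'$ with no far reduced state, we can find a crossing at a price between $\lambda$ and $\lambda'$ in polynomial time.*

### 5.1 Proof of Lemma 5.1

**Frames.** Fix a price, and hence $g$. A *frame* is a maximal forest of tight edges in which every base cluster is connected. By adding merges at the last moment, we may assume that the forest of a run is a frame.

Conversely, every frame is the forest of a *lazy* run, which merges only to form a base cluster that is about to grow, or at the end. Its idle clusters are base clusters. The frames are the bases of a direct sum of graphic matroids, so any two are joined by at most $n$ single-edge exchanges.

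A $u$-reduced state exists: start from the component of $u$ and repeatedly delete removable leaves that omit $u$. It is contained in every subtree $T\supseteq A\cup\{u\}$ whose complement is a disjoint union of removable clusters. Otherwise, after contracting $T$ and those clusters, it would have a removable leaf omitting $u$. So it is unique. By Claim 4.4(2), it depends only on the price, the frame and $u$.

**Trimming.** We trim a state in one of two modes. In *$u$-mode*, the eligible leaves are the removable leaves omitting $u$. In *light mode*, they are the light removable leaves. A step deletes an inclusion-minimal eligible idle leaf if there is one, and any eligible leaf otherwise.

Two leaves that are not light cannot be disjoint. So in either mode, the ineligible removable leaves share a node of the tree. In particular, trimming ends in a reduced state.

Each step preserves being a state. Suppose we delete $U$, which is attached to the rest at the node $v$. Every new leaf contains $v$, as does every remaining leaf that contains $U$. If $U$ is idle, replace the anchors inside it by $v$. Otherwise one anchor sufficed before the step, and we add $v$.

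Moreover, no idle leaf lies properly inside $U$, since it would have been eligible. So the deleted subtree is a state on $U$, anchored at its own end of the attaching edge.

We will follow a sequence of states that starts at a far one. Each move is a light-mode step, the reverse of a $u$-mode step, or a change of run that keeps the node set. If we ever reach a state that is not far, the last move is a crossing.

**Changing the frame.** We claim that from a far state we can reach, at the same price, either a crossing or a far reduced state of any given frame.

Trim in light mode to get a $u$-reduced state of the current frame $H$. It suffices to handle one exchange $H'=H-e+f$, using lazy runs. In the component of $u$ in $H+f$, repeatedly delete removable base clusters that omit $u$ and are crossed by exactly one edge. Let $K$ be the remaining nodes. The unique cycle of $H+f$ is never partly deleted.

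If the cycle is not inside $K$, then $H[K]=H'[K]$ is $u$-reduced in both frames. Otherwise $H[K]$ is a state anchored at $u$ and the ends of $f$, and $H'[K]$ is a state anchored at $u$ and the ends of $e$. Reach $H[K]$ by reversing its $u$-mode trimming, switch to $H'[K]$, and trim in light mode. This proves the claim.

**Changing the price.** Call a run far if it has a far reduced state. After trimming the given state, we have a crossing or a far run at $\lambda$. We maintain a price $\mu_1$ with a far run and a price $\mu_0$ with a run that is not far. If the prices are equal, the claim above finishes the proof.

Otherwise, simulate a run for an unknown price strictly between them, including the tests that identify the removable clusters. Given the history so far, all times and growth values are affine in the price, with coefficients of polynomial size. If a comparison changes outcome at an interior price, perform a run at that price and move one endpoint there.

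After polynomially many comparisons, we have a run $\Gamma$ with the same merges and removable clusters throughout the open interval. Its limit at either endpoint is again a run. Removable clusters stay removable in the limit, and clusters that are idle in the limit were idle nearby. So states of $\Gamma$ are states of both limits.

- If $\Gamma$ is far, take its far state to the limit $\mu_0$. Change to the frame of our run at $\mu_0$. That frame has no far reduced state, so we meet a crossing.
- If $\Gamma$ is not far, start at $\mu_1$ and change to the frame of the limit of $\Gamma$. We meet a crossing or reach a far $u$-reduced state. In the latter case, the $u$-reduced state of $\Gamma$ is not far, and trims in $u$-mode to our state. Reversing that trimming gives a crossing. ∎

### 5.2 Completing a Tree

We need one observation about high prices. A neutral cluster has prize at most $n\ell$, so at any price above $n\ell$ its charge is zero. At such a price, every state of a run with seeds has $b(K)=b(X)$. In a seedless run, a reduced state lies within one maximal base cluster and has that cluster's charge, which is nonnegative.

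Put $G=\ell/\varepsilon$.

**Lemma 5.2.** *Suppose we are given a state of a seedless run on $X$ at price $\lambda$, and a number $q$ between $0$ and the charge of that state. In polynomial time we can find disjoint trees, with possibly empty union $P\subseteq X$, such that $X\setminus P$ is closed, $b(P)\ge q$, and*
$$L\le2w(P)+2\lambda q+2\varepsilon\big(L+w(P)\big)+9G .$$
*Here $L$ is the total length of the trees plus $\ell$ for each tree.*

*Proof.* We induct on $|X|$. If $q=0$, return nothing. Otherwise the given state is far.

If $q>0$, perform a run at price $0$. If it has a far reduced state, return that state, and (3) gives the bound. If $q<0$, perform a run at a price above $\max(\lambda,n\ell)$. This run has no far reduced state.

In the remaining cases, Lemma 5.1 gives a crossing $(T,T',U)$ at a price $\mu$ with $\mu q\le\lambda q$. Let $K$ be the node set of $T$.

*Case I: $T$ has size at least $G$.* Keep $T$, and recurse on the state $T'[U]$ with price $\mu$ and demand $q-b(K)$. This demand lies between $0$ and the charge of $T'[U]$. By (3), $T$ contributes to $L$ at most
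$$2w(K)+2\mu b(K)+2\ell,$$
and $2\ell\le2\varepsilon(\bar d(T)+w(K))$. Adding the inductive bound, the price terms sum to $2\mu q\le2\lambda q$. The set $X\setminus(K\cup U)$ is a union of removable clusters, so $X\setminus P$ is closed.

*Case II: $T$ has size less than $G$.* Tight edges have length at most $2\ell$. So the far one of $T,T'$ has size at most $2G+2\ell\le4G$. If $q>0$, return it, and then $L\le5G$. If $q<0$, its charge is at most $q$, so (3) gives $0\le8G+2\mu q+\ell\le2\lambda q+9G$. Returning nothing then meets the bound. ∎

## 6 Proof of the Planning Theorem

### 6.1 Listing the Plans

If $r$ is good, list the plan $K=\{r\}$. The other plans come from guesses. Let $m=\lceil120/\varepsilon^3\rceil$. A guess consists of:

- a power of two $s$ between $\varepsilon^22^{-m}/60$ and $n\Delta$;
- a set $A\ni r$ of at most $\kappa$ nodes of $S$, where $\kappa=O(2^m/\varepsilon^3)$ is a sufficiently large constant;
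- a partition of $A$ into groups $A_1,\dots,A_k$.

The *atoms* are the maximal small regions and the single nodes outside them. They have diameter at most $2s$. Delete the atoms that lie in the region of a big supernode outside $A$. Let $X_i$ be the union of the remaining atoms within distance $s$ of $A_i$. Discard the guess unless the $X_i$ are disjoint and good and $A_i\subseteq X_i$.

For each $i$, consider runs on $X_i$ with seeds $A_i$. If a run at price $0$ has a far reduced state, use that state. Otherwise, since states at high prices are far, Lemma 5.1 gives a crossing $(T,T',U)$ at some price $\mu$. Apply Lemma 5.2 to $T'[U]$ with demand $-b(V(T))$. Join each resulting tree to a seed by an edge of length at most $3s\le\ell$, and add $T$.

Either way, we obtain a tree on a good set $K_i\supseteq A_i$ with $X_i\setminus K_i$ closed. Together these trees form a plan. Indeed, a big supernode outside $K=\bigcup_iK_i$ has had its whole region deleted. A small one lies in an atom that is contained in one $X_i$ or disjoint from all of them.

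There are polynomially many guesses. The prizes of seeds never affect a run, so the list does not depend on $Y_r$.

### 6.2 A Good Guess

Let $Z$ be the trace of $F$. Put $N=d(F[Z])$ and $D=Y(Z)$, so that $N\le(1-\varepsilon)D$. If $N=0$, then $Z=\{r\}$ is good and the trivial plan works. So assume $D\ge1$.

Contract the supernodes in $F$, and build $Z$ starting from the component of $r$. Whenever the current set has a node $v\in W_c$ but omits $c$, add the component of $c$ and an auxiliary edge $vc$. This gives a tree $J$ spanning $Z$, of length at most
$$N+\sum_{c\in Z\setminus\{r\}}t_c/\varepsilon\le2D/\varepsilon.$$

**The scale.** Consider the $m$ largest powers of two that are at most $\varepsilon^2D/60$. For each such $s$, let $\beta(s)$ count the big supernodes in $Z$. A supernode $c$ is counted only when $s<t_c/\varepsilon$, so $\sum_ss\,\beta(s)\le2D/\varepsilon$. Choose $s$ with $s\,\beta(s)\le\varepsilon^2D/60$.

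Call $r$ and the big supernodes of $Z$ the *sources*. Their number $\sigma$ satisfies
$$\sigma s\le\varepsilon^2D/30.\tag{5}$$

**The seeds.** Let $A$ consist of the sources and a maximal subset of $Z$ with pairwise distances above $s$. An Euler tour of $J$ shows that $|A|=O(D/(\varepsilon s))\le\kappa$.

Partition $Z$ into the classes $Z_1,\dots,Z_k$ generated by the edges of $F$ and the pairs at distance at most $4s$. Put $A_i=A\cap Z_i$. Each $Z_i$ is good.

The sets $X_i$ are disjoint, because seeds near a common atom are within $4s$ of each other. No atom meeting $Z$ is deleted, so $X_i\cap Z=Z_i$. The set $X_i\setminus Z_i$ is closed and seedless, and hence $X_i$ is good. So this guess is not discarded.

Walk along $J$ from a node of $Z_i$ towards $r$, and stop at the first source. The walk uses only edges of $F$ and auxiliary edges from a small $c$ to a node of $W_c$. Hence it stays in $Z_i$. In particular, the number $\sigma_i$ of sources in $Z_i$ is at least one.

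**Claim 6.1.** *In every run on $X_i$ with seeds $A_i$,*
$$\sum_Uh_U\le p(X_i\setminus Z_i)+d(F[Z_i])+\sigma_i\ell .$$

*Proof.* Clusters disjoint from $Z_i$ contribute at most $p(X_i\setminus Z_i)$, by Lemma 4.3. Clusters crossed by $F[Z_i]$ contribute at most $d(F[Z_i])$.

Any other cluster $U$ with $h_U>0$ meets $Z_i$ and is not crossed by $F[Z_i]$. By Lemma 4.2, it contains the regions of its small supernodes. So the walk above, started in $U$, never leaves $U$, and $U$ contains a source.

It remains to show that such a cluster grows only before time $\ell=5s$. After that time, two nodes of $Z_i$ at distance at most $4s$ lie in the cluster of a common seed. So $U$ would contain all of $Z_i$, and hence all of $X_i$, and the run would be over. ∎

### 6.3 The Cost of the Plan

Substitute Claim 6.1 into (4), and use $b(Z_i)\ge0$. Every state $T$ on $X_i$, at any price $\mu$, satisfies
$$\bar d(T)\le2w(V(T))+2\mu\,b(V(T))+2\big(d(F[Z_i])-Y(Z_i)\big)+(2\sigma_i+1)\ell .$$
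The price term vanishes if $\mu=0$. Otherwise it cancels against the price term in Lemma 5.2, whose demand is $-b(V(T))$.

Summing over $i$, and using $k\le\sigma$, the length $L$ of the plan satisfies
$$L\le2w(K)+2\varepsilon\big(L+w(K)\big)+2(N-D)+\sigma(3\ell+9G).$$
(If the edges joining trees to seeds are shorter than $\ell$, count them at length $\ell$ in $L$.) By (5), the last term is at most $60\sigma s/\varepsilon\le2\varepsilon D$. Also $2(N-D)\le-2\varepsilon D$. Therefore
$$L\le\frac{2+2\varepsilon}{1-2\varepsilon}\,w(K)=\rho\,w(K),$$
which proves Theorem 3.2. ∎
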